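\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
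\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}

\numberwithin{equation}{subsection}
\setlist[enumerate,1]{(a)}
\setlist{nosep}

\begin{document}
\title{Finite automorphism groups of varieties in positive characteristic:\\
a nilpotent Jordan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a separated scheme of finite type over a field of characteristic
$p>0$. We prove that every finite group $G$ of automorphisms of $X$ has a
normal nilpotent subgroup of order prime to $p$, of bounded class and rank,
and of index at most $J\,|G|_p^3$. Here $|G|_p$ is the order of a Sylow
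$p$-subgroup of $G$, and $J$ and the bounds depend only on $X$. The exponent
$3$ is optimal. For groups of biregular automorphisms, this answers a
question of Chen and Shramov in every dimension. The proof uses equivariant
\'etale cohomology and the classification of finite simple groups, but not
resolution of singularities. One of its ingredients is a Minkowski theorem
for the action of $\Aut(X)$ on \'etale cohomology, valid for all primes
$\ell\ne p$ at once.
\end{abstract}

\section*{Introduction}

In \cite[Theorem 0.4]{LP}, Larsen and Pink, sharpening a result of Brauer and
Feit \cite{BF}, extended Jordan's theorem on finite linear groups to fields
$k$ of characteristic $p>0$: every finite subgroup $G$ of $\GL_n(k)$ has a
normal abelian subgroup of order prime to $p$ and of index at most
$J(n)\,|G|_p^3$. Following Hu \cite{Hu}, a group is called
\emph{$p$-Jordan} if there are constants $J$ and $e$ such that each of its
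finite subgroups $G$ has a normal abelian subgroup of order prime to $p$ and
of index at most $J\,|G|_p^e$. Replacing ``abelian'' by ``nilpotent of class
at most $c$'', one gets the \emph{nilpotently $p$-Jordan} groups of Chen and
Shramov \cite{CS}.

Popov \cite{Popov} raised the problem of finding such theorems for the groups
$\Aut(X)$ and $\Bir(X)$ of biregular and birational automorphisms of a
variety $X$. In characteristic zero, Guld \cite{Guld} showed that the finite
subgroups of $\Bir(X)$ are nilpotent of class at most $2$ up to bounded
index. His proof builds on work of Prokhorov and Shramov \cite{PS}, and thus
on the minimal model program and on Birkar's boundedness theorem
\cite{Birkar}. In characteristic $p$, the group $\Aut(X)$ is $p$-Jordan if
$X$ is projective (Hu \cite[Theorem 1.10]{Hu}) or if $X$ is a
quasi-projective surface (Kuznetsova \cite[Theorem 1.5]{Kuz}). Chen and
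Shramov proved that $\Bir(X)$ is nilpotently $p$-Jordan if $X$ is a surface,
and asked whether this remains true in higher dimension
\cite[Section 14]{CS}. To our knowledge, for general varieties of dimension
$\ge 3$ the question has been open even for the subgroup $\Aut(X)$, and even
for its finite subgroups of order prime to $p$.

Here we settle the biregular case. We show that $\Aut(X)$ is nilpotently
$p$-Jordan, with the optimal exponent $e=3$, for \emph{every} separated
scheme $X$ of finite type over a field of characteristic $p$ (Theorem
\ref{t.main}). In particular this holds for the automorphism group of every
finitely generated commutative algebra. The birational case is not treated
(see Remark \ref{r.main}).

The closest earlier result is topological. Csik\'os, Pyber and Szab\'o
\cite{CPS} proved the conjecture of Ghys that finite groups acting faithfully
on a manifold with finitely generated homology are nilpotent up to bounded
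index. We follow their general plan. One bounds the rank and the number of
stabilizers of an $\ell$-group of automorphisms (Mann and Su \cite{MS};
Csik\'os, Mundet i Riera, Pyber and Szab\'o \cite{CMPS}), controls its
normalizer by following eigenvalues through the Borel spectral sequence, and
concludes by the classification of finite simple groups (see also Mundet i
Riera and Turull \cite{MT}).

Three further ingredients are needed. First, the topological proof starts by
applying Minkowski's theorem to integral homology, in order to make the
action trivial modulo all primes at once. In characteristic $p$ there is no
integral homology, and the Betti numbers of an open variety are not even
known to be independent of $\ell$. We obtain a substitute from the weight
complex of the motive of $X$ (Theorem \ref{t.mink}). Second, the theorem of
\cite{CPS} gives no bound on the nilpotency class. To get one, we run the
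eigenvalue argument integrally, on a quotient stack, and use the finite
cohomological dimension of its coarse space (Proposition \ref{p.key}). Third,
our cohomological arguments give no information on $p$-subgroups, whose rank
is indeed unbounded. We therefore need a group-theoretic criterion with no
hypothesis at $p$ (Theorem \ref{t.group}).

Part \ref{part1} contains two lemmas on unipotent actions (Section
\ref{s.unip}) and the facts on equivariant \'etale cohomology that we use
(Section \ref{s.equiv}). In Part \ref{part2}, the main theorem is stated in
Section \ref{s.main}, and the Minkowski theorem is proved in Section
\ref{s.mink}. Sections \ref{s.stab} and \ref{s.norm} study $\ell$-groups of
automorphisms and their normalizers, with bounds independent of $\ell$.
Section \ref{s.group} concerns only finite groups, and is the only place
where the classification is used. The proof is completed in Section
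\ref{s.proof}.

\subsection*{Conventions}
We fix an algebraically closed field $k$ of characteristic $p>0$. The letter
$\ell$ always denotes a prime different from $p$. Cohomology of schemes,
algebraic spaces and stacks is \'etale cohomology, and Tate twists are
trivialized. Points are $k$-points. Automorphisms are automorphisms over the
base field.

The \emph{rank} of a finite group is the least $r$ such that all its
subgroups are generated by $r$ elements. We write $|G|_p$ for the order of a
Sylow $p$-subgroup of $G$, $O_p(G)$ for the largest normal $p$-subgroup,
$\Phi(G)$ for the Frattini subgroup, and $G=\gamma_1G\supset\gamma_2G\supset
\cdots$ for the lower central series. A quantity is \emph{$(x,y)$-bounded} if
it is bounded above by a function of $x$ and $y$ alone. In particular, such a
bound does not depend on $\ell$.

\tableofcontents

\part{Preliminaries}\label{part1}

\section{Unipotent actions}\label{s.unip}

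The lemmas of this section concern finite abelian groups of bounded rank. It
is essential that their constants do not depend on the exponent of the group.

\begin{definition}
Let $G$ be a group, $I\subset\Z[G]$ its augmentation ideal, and $u\ge1$ an
integer. We say that $G$ acts \emph{$u$-unipotently} on a module $M$ if
$I^uM=0$. Equivalently, $M$ has a filtration of length $u$ by submodules such
that $G$ acts trivially on the graded pieces.
\end{definition}

This property passes to subquotients, and the integers $u$ add up in
extensions.

\begin{lemma}\label{l.sym}
For all $r,d,e\ge1$ there is an integer $s$ with the following property. Let
$g$ be an automorphism of a finite abelian group $V$ of rank $\le r$, and let
$f\in\Z[t]$ be monic of degree $d$. Let $g$ act diagonally on the symmetric
powers $\Sym^j_\Z V$, and assume that $f(g)^e$ annihilates $\Sym^j_\Z V$ for
$1\le j\le d+1$. Then $(g^{d!}-1)^s$ annihilates $V$.
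\end{lemma}

\begin{proof}
We first show that there is an integer $\nu=\nu(r,j)$ such that, for every
commutative ring $R$, every $a\in R$, and every $R$-module $W$ with $r$
generators and $2r$ relations,
\begin{equation}\label{e.sym}
a\,\Sym^j_RW=0\quad\Longrightarrow\quad a^\nu W=0.
\end{equation}
Write $\Sym_RW=R[x_1,\dots,x_r]/(\lambda_1,\dots,\lambda_{2r})$, with linear
forms $\lambda_i$. The hypothesis says that for each monomial $\mu$ of degree
$j$ we have $a\mu=\sum_i h_{\mu,i}\lambda_i$, with forms $h_{\mu,i}$ of
degree $j-1$. Thus $(a,W)$ is obtained by base change from a universal pair
$(a_0,W_0)$ over the ring $R_0$ generated by $a_0$ and by indeterminate
coefficients for the $\lambda_i$ and $h_{\mu,i}$, subject to these
identities. The fibers of $W_0$ over $\Spec R_0[1/a_0]$ have zero $j$-th
symmetric power, hence are zero. By Nakayama's lemma $W_0[1/a_0]=0$, so that
$a_0^\nu W_0=0$ for some $\nu$. This proves \eqref{e.sym}. Choose one $\nu$
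that works for all $j\le d+1$.

Now let $R=\Z[t]$ act on $V$ through $g$. Then $V$ has a presentation with
$r$ generators and $2r$ relations, half of which describe the group and the
other half the action of $t$. The surjection $\Sym^j_\Z V\to\Sym^j_RV$
carries the diagonal action of $g$ to multiplication by $t^j$. By
\eqref{e.sym}, $f(t^j)^{e\nu}$ annihilates $V$ for $1\le j\le d+1$. The
Vandermonde determinant
\[
\Delta=\det(t^{ij})_{0\le i\le d,\ 1\le j\le d+1}
=\prod_{1\le i<j\le d+1}(t^j-t^i)
\]
is unchanged if its last row is replaced by $(f(t^j))_j$. It therefore lies
in the ideal generated by the $f(t^j)$, and $\Delta^{(d+1)e\nu}V=0$. We
conclude by noting that $t$ is invertible on $V$ and that each $t^{j-i}-1$
divides $t^{d!}-1$.
\end{proof}

We will use twice the following theorem of Wedderburn \cite{Wed}: a
finite-dimensional associative algebra (without unit) over a field is
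nilpotent if it is linearly spanned by nilpotent elements.

\begin{lemma}\label{l.kolchin}
For all $r,s\ge1$ there is an integer $v$ with the following property. Let
$A$ be a finite abelian $\ell$-group of rank $\le r$, and let $H$ be a
subgroup of $\Aut(A)$ such that $(h-1)^s=0$ for all $h\in H$. Then $H$ acts
$v$-unipotently on $A$.
\end{lemma}

\begin{proof}
The additive subgroup $I$ of $\End(A)$ generated by the elements $h-1$ is
closed under multiplication. It is an $\ell$-group of rank $\le r^2$, so it
is generated by $r^2$ of these elements. Consider the rings
\[
C=\Z[c_{ij}^l]_{1\le i,j,l\le r^2},\qquad
B=C\langle x_1,\dots,x_{r^2}\rangle\Big/
\Bigl(x_i^s,\ x_ix_j-\sum_l c_{ij}^lx_l\Bigr),
\]
and the two-sided ideal $\fa=\sum_i Cx_i$ of $B$. There is a homomorphism
$B\to\End(A)$ carrying $\fa$ onto $I$. As $B$ depends only on $r$ and $s$, it
is enough to show that $\fa$ is nilpotent.

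The ring $B$ is finite over $C$, hence noetherian. So some product of prime
ideals of $B$ is zero, and it is enough to show that every prime ideal
$\mathfrak P$ contains $\fa$. Nonzero central elements of the prime ring
$B/\mathfrak P$ are not zero divisors. Thus the image of $C$ is a domain, and
if $\kappa$ is its fraction field, then $B/\mathfrak P$ embeds into the
finite-dimensional algebra $(B/\mathfrak P)\otimes_C\kappa$. By Wedderburn's
theorem the image of $\fa$ is nilpotent. A prime ring has no nonzero
nilpotent ideal, so $\fa\subset\mathfrak P$.
\end{proof}

\section{Equivariant \'etale cohomology of smooth spaces}\label{s.equiv}

\begin{notation}\label{n.equiv}
By a \emph{space} we mean a separated algebraic space of finite type over
$k$. A space of dimension $\le n$ has cohomological dimension $\le2n$. The
prime $\ell$ being fixed, we put $b(X)=\dim H^*(X,\F_\ell)$.

Let a finite group $G$ act on a space $X$. The quotient $X/G$ is a space, and
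it coincides with the stack $[X/G]$ if the action is free. For
$\Lambda=\Z/\ell^a$ we put
\[
H^*_G(X,\Lambda)=H^*([X/G],\Lambda)=H^*(G,R\Gamma(X,\Lambda)),
\]
and we omit $\Lambda$ when it is $\F_\ell$. We refer to Illusie and Zheng
\cite{IZ} for this \'etale form of the theory of Borel and Quillen
\cite{Quillen}, and in particular to \cite[Theorem 4.1]{IZ} for Chern classes
on quotient stacks.

If $A$ is an abelian $\ell$-group of rank $t\ge1$, then $\dim
H^j(A,\F_\ell)=\binom{j+t-1}{j}$, which is nondecreasing in $j$ and $t$. A
finite $\F_\ell[A]$-module $M$ is an iterated extension of trivial modules.
Hence, if $A$ has rank $\le t$ and acts on $X$, we have
\begin{equation}\label{e.bound}
\dim H^j(A,M)\le\binom{j+t-1}{j}\dim M,\qquad
\dim H^j_A(X)\le\binom{j+t-1}{j}\,b(X).
\end{equation}

If $X$ is smooth and $G$ has order prime to $p$, then $X^G$ is a smooth
closed subspace with tangent spaces $(T_xX)^G$ (cf.\ \cite[Section 3]{Edix}).
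If moreover $X$ is connected and the action is faithful, it follows that the
stabilizer $G_x$ of any point $x$ acts faithfully on $T_xX$.
\end{notation}

Let an elementary abelian $\ell$-group $E$ act on a smooth space $X$. For a
subgroup $D\subset E$, the points with stabilizer exactly $D$ form an open
subspace $X_D$ of $X^D$. By a \emph{stratum} we mean the union of the
$E$-translates of a connected component of some $X_D$. The following is the
\'etale version of a theorem of Duflot \cite{Duflot}, and we reproduce her
argument.

\begin{prop}\label{p.duflot}
The graded vector space $H^*_E(X)$ has a filtration with graded pieces
$H_E^{*-2c(S)}(S)$, where $S$ runs through the strata and $c(S)$ is the
codimension of $S$. The restriction map from $H^*_E(X)$ to the equivariant
cohomology of the free locus $X_{\{1\}}$ is surjective.
\end{prop}

\begin{proof}
Choose a stratum $S\subset X_D$ with $|D|$ maximal. It is closed in $X$. Put
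$c=c(S)$, and consider the Gysin sequence
\[
\cdots\to H_E^{j-2c}(S)\xrightarrow{i_*}H^j_E(X)\to H^j_E(X-S)\to\cdots.
\]
By induction on the number of strata, both assertions follow once we know
that $i_*$ is injective. The map $i^*i_*$ is multiplication by the top Chern
class $\varepsilon$ of the normal bundle. Write $E=D\times D'$. Then $D'$
acts freely on $S$, the quotient $S/D'$ is connected, and
\[
H^*_E(S)=H^*(D,\F_\ell)\otimes H^*(S/D',\F_\ell).
\]
Modulo terms of positive degree in the second factor, $\varepsilon$ equals
$\prod_i c_1(\chi_i)$, where $\chi_1,\dots,\chi_c$ are the characters of $D$
in a normal space. These characters are nontrivial. So the product is a
nonzero element of the polynomial ring generated by the first Chern classes
of characters, over which $H^*(D,\F_\ell)$ is free. Filtering by the degree
in the second factor, we see that $\varepsilon$ is not a zero divisor.
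\end{proof}

We deduce the classical inequality of Smith and Floyd.

\begin{cor}\label{c.floyd}
If a finite abelian $\ell$-group $A$ acts on a smooth space $X$, then
$b(X^A)\le b(X)$.
\end{cor}

\begin{proof}
Fixed loci being smooth, we may assume by induction that $|A|=\ell$. The
components $F$ of $X^A$ are then strata, and $\dim H^j_A(F)=b(F)$ for $j$
large. Hence $b(X^A)\le\dim H^j_A(X)\le b(X)$ for $j$ large, by Proposition
\ref{p.duflot} and \eqref{e.bound}.
\end{proof}

\part{Main results}\label{part2}

\section{The structure theorem for finite automorphism groups}\label{s.main}

\begin{theorem}\label{t.main}
Let $X$ be a separated scheme of finite type over a field of characteristic
$p>0$. There are integers $J$, $c$ and $r$, depending only on $X$, such that
the following holds for every finite subgroup $G$ of $\Aut(X)$.
\begin{enumerate}
\item The group $G$ has a normal nilpotent subgroup $N$ of order prime to
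    $p$, of class $\le c$ and of rank $\le r$, such that
    \[[G:N]\le J\,|G|_p^3.\]
\item Every nonabelian simple subquotient of $G$ is of Lie type in
    characteristic $p$ or has order $\le J$.
\end{enumerate}
\end{theorem}

The proof occupies the remaining sections. We first note a consequence for
infinite groups.

\begin{cor}
Every locally finite subgroup $\Gamma$ of $\Aut(X)$ without elements of order
$p$ has a normal nilpotent subgroup of class $\le c$ and of index $\le J$.
\end{cor}

\begin{proof}
For $G\subset\Gamma$ finite, the set of normal subgroups of $G$ of class $\le
c$ and of index $\le J$ is finite and nonempty. These sets form a projective
system under intersection. An element of its limit is a compatible family of
subgroups, whose union has the required properties.
\end{proof}

\begin{remark}\label{r.main}\leavevmode
\begin{enumerate}
\item The exponent $3$ cannot be lowered, as the groups $\PSL_2(\F_{p^f})$
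    acting on $\mathbb P^1_k$ show.
\item Our bound $c$ depends on $X$. We do not decide whether one can take
    $c=2$, as in characteristic zero \cite{Guld}.
\item For a variety $X$, every finite subgroup of $\Bir(X)$ acts biregularly
    on some dense open subset $U$. Theorem \ref{t.main} applies to each
    $U$, but its constants depend on $U$. So it does not answer the question
    of \cite{CS} for $\Bir(X)$ itself.
\end{enumerate}
\end{remark}

\section{A Minkowski theorem for \'etale cohomology}\label{s.mink}

\begin{theorem}\label{t.mink}
Let $X$ be a smooth separated scheme of finite type over $k$. There are
integers $b$ and $u$ and a normal subgroup $\Gamma_0$ of $\Aut(X)$ such that:
\begin{enumerate}
\item $\dim H^*(X,\F_\ell)\le b$ for all $\ell\ne p$;
\item the finite subgroups of $\Aut(X)/\Gamma_0$ have bounded order;
\item $\Gamma_0$ acts $u$-unipotently on $H^*(X,\Z/\ell^a)$ for all
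    $\ell\ne p$ and all $a\ge1$.
\end{enumerate}
\end{theorem}

Put $R=\Z[1/p]$. We begin with the corresponding statement for pure motives.
The use of the trace form goes back to Jannsen \cite{Jannsen}.

\begin{lemma}\label{l.pure}
Let $P$ be an effective Chow motive over $k$ with coefficients in $R$. There
are integers $b$ and $v$ and a two-sided ideal $\fn$ of $\End(P)$ such that
$\End(P)/\fn$ is a finitely generated $R$-module and such that, for all
$\ell\ne p$ and $a\ge1$,
\[
\dim H^*(P,\F_\ell)\le b,\qquad \fn^v\,H^*(P,\Z/\ell^a)=0.
\]
\end{lemma}

\begin{proof}
The motive $P$ is a direct summand of the motive of a smooth projective
scheme $Y$. We use two facts about $Y$. By Gabber's theorem \cite{Gabber},
$H^*(Y,\Z_\ell)$ is torsion-free for almost all $\ell$. Thus
\[
T=\bigoplus_{\ell\ne p}H^*(P,\Z_\ell)_{\mathrm{tors}}
\]
is finite. By a theorem of Katz and Messing \cite[Theorem 2]{KM}, the trace
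of an integral algebraic self-correspondence of degree zero on each
$H^q(Y,\Q_\ell)$ is an integer independent of $\ell$. (They work over a
finite field. The general case follows by spreading out $Y$ and the
correspondence, and applying smooth and proper base change.) Hence, for
$\gamma\in\End(P)$, the sum without signs
\[
\tau(\gamma)=\sum_q\tr\bigl(\gamma\mid H^q(P,\Q_\ell)\bigr)
\]
belongs to $R$ and is independent of $\ell$. In particular, so is
$\beta=\tau(1)=\dim H^*(P,\Q_\ell)$.

Let $\fn$ be the set of $\gamma$ which annihilate $T$ and satisfy
$\tau(\gamma\delta)=0$ for all $\delta\in\End(P)$. It is a two-sided ideal.
For one prime $\ell$, choose $\delta_1,\dots,\delta_d\in\End(P)$ whose images
in $\End(H^*(P,\Q_\ell))$ have the same $\Q_\ell$-span as the image of
$\End(P)$. Then $\fn$ is the kernel of the $R$-linear map
\[
\End(P)\to R^d\oplus\End(T),\qquad
\gamma\mapsto\bigl((\tau(\gamma\delta_i))_i,\ \gamma|_T\bigr),
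\]
so that $\End(P)/\fn$ is finitely generated.

Now let $\ell$ be arbitrary. An element of $\fn$ acts nilpotently on
$H^*(P,\Q_\ell)$, because all its powers have trace zero. By Wedderburn's
theorem the image of $\fn$ spans a nilpotent algebra of endomorphisms, so
$\fn^\beta$ annihilates $H^*(P,\Q_\ell)$. Therefore $\fn^{\beta+1}$
annihilates $H^*(P,\Z_\ell)$. The exact sequences
\[
0\to H^q(P,\Z_\ell)/\ell^a\to H^q(P,\Z/\ell^a)\to
H^{q+1}(P,\Z_\ell)[\ell^a]\to0
\]
show that we can take $v=\beta+2$ and $b=\beta+2|T|$.
\end{proof}

\begin{construction}\label{c.weight}
Let $\mathrm{DM}$ be Voevodsky's category of effective geometric motives over
$k$ with coefficients in $R$. It contains the category $\mathrm{Chow}$ of
effective Chow motives with coefficients in $R$, and receives a functor
$X\mapsto M(X)$ from smooth separated schemes of finite type. \'Etale
cohomology with coefficients in $\Z/\ell^a$ extends to a cohomological
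functor on $\mathrm{DM}$, whose restriction to $\mathrm{Chow}$ is given by
the usual action of correspondences (\cite{Ivorra}, \cite[Section 7]{CD}).

Using Gabber's alterations, Bondarko \cite[Theorem 2.2.1, Section 3.2]{Bon2}
constructed a bounded weight structure on $\mathrm{DM}$ with heart
$\mathrm{Chow}$, and an exact \emph{weight complex} functor
\[
t\colon\mathrm{DM}\to K^b(\mathrm{Chow}).
\]
If $t(M)=P^\bullet$, there is a convergent spectral sequence
\begin{equation}\label{e.weight}
E_1^{ij}=H^j(P^{-i},\Z/\ell^a)\Rightarrow H^{i+j}(M,\Z/\ell^a),
\end{equation}
whose differential $d_1$ is induced by that of $P^\bullet$. It is functorial
in $M$ from $E_2$ on, and an endomorphism $g$ of $M$ acts on $E_2$ through
$t(g)$ (see also \cite[Theorem 2.4.2]{Bon1}). Note that the complex
$P^\bullet$ does not depend on $\ell$ or $a$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{t.mink}]
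Let $P^\bullet=t(M(X))$, and let $w\ge 1$ bound the number of its nonzero
terms. Apply Lemma \ref{l.pure} to $P=\bigoplus_iP^i$. Assertion (a) follows
from \eqref{e.weight}.

Let $C\subset\End(P)$ be the subring of chain endomorphisms of $P^\bullet$,
let $C_0\subset C$ be the ideal of those homotopic to zero, and put
\[
\bar C=C/(C_0+C\cap\fn).
\]
This ring is a subquotient of $\End(P)/\fn$, hence a finitely generated
$R$-module. The functor $t$ gives a homomorphism $\Aut(X)\to\bar C^\times$.
Let $\Gamma_0$ be its kernel. The group $\bar C^\times$ acts faithfully on
the $R$-module $\bar C$. Since the torsion of $\bar C$ is finite, the map
$\Aut_R(\bar C)\to\GL(\bar C\otimes\Q)$ has finite kernel. Thus (b) follows
from Minkowski's bound for the finite subgroups of $\GL_d(\Q)$.

For $g\in\Gamma_0$, the class $t(g)-1$ is represented by a chain map lying in
$\fn$. So $\Gamma_0$ acts $v$-unipotently on the $E_2$ term of
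\eqref{e.weight}. The filtration on the abutment has at most $w$ nonzero
graded pieces, and (c) holds with $u=vw$.
\end{proof}

\section{Bounds for ranks and stabilizers}\label{s.stab}

In this section and the next one, we fix $\ell$. We say that a space $X$ is
\emph{of type $(n,b)$} if it is smooth and connected, $\dim X\le n$, and
$b(X)\le b$. The two propositions below are \'etale versions of results of
\cite{MS} and \cite{CMPS}.

\begin{prop}\label{p.rank}
Let $X$ be of type $(n,b)$. The rank of every finite $\ell$-subgroup of
$\Aut(X)$ is $(n,b)$-bounded.
\end{prop}

\begin{proof}
If the elementary abelian subgroups of a finite group have rank $\le d$, then
the group has rank $\le\frac12d^2+2d+1$ (see \cite[Lemma 3.1]{CMPS}). So it
is enough to treat an elementary abelian group $E$. Let $D\subset E$ be
maximal among the stabilizers of points. It acts faithfully on a tangent
space, so its rank is $\le n$. Let $F$ be a component of $X^D$, and let
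$E_F\subset E$ be the subgroup preserving $F$. By Corollary \ref{c.floyd},
$[E:E_F]\le b$ and $b(F)\le b$.

It remains to bound the rank $t$ of $E'=E_F/D$, and we may assume $t\ge1$.
This group acts freely on $F$, so $H^{2n+1}_{E'}(F)=0$. In the spectral
sequence $H^i(E',H^q(F))\Rightarrow H^{i+q}_{E'}(F)$, the term
$E_2^{2n+1,0}=H^{2n+1}(E',\F_\ell)$ must therefore be exhausted by the
incoming differentials. By \eqref{e.bound},
\[
\binom{2n+t}{2n+1}\le b\binom{2n+t-1}{2n},
\]
that is, $2n+t\le(2n+1)b$.
\end{proof}

\begin{prop}\label{p.comp}
Let $X$ be of type $(n,b)$, and let $A\subset\Aut(X)$ be a finite abelian
$\ell$-group. Let $\cF(X,A)$ be the set of subspaces of $X$ which are
connected components of $X^D$ for some subgroup $D\subset A$. Then the
cardinality of $\cF(X,A)$ is $(n,b)$-bounded.
\end{prop}

\begin{proof}
Consider first the subgroup $E$ of elements of order dividing $\ell$. By
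Proposition \ref{p.duflot}, each stratum for $E$ contributes a nonzero class
of degree $\le2n$ to $H^*_E(X)$. By \eqref{e.bound} and Proposition
\ref{p.rank}, the number of strata is $(n,b)$-bounded, and so is the number
of stabilizers $E_x$. Every $F\in\cF(X,E)$ is a component of $X^{E_x}$ for a
general point $x$ of $F$, and $X^{E_x}$ has at most $b$ components by
Corollary \ref{c.floyd}. This bounds $\cF(X,E)$.

We now argue by induction on $n$, the case $n=0$ being trivial. Let $F\ne X$
be a component of $X^D$. Choose a subgroup $C\subset D$ of order $\ell$, and
let $F_1$ be the component of $X^C$ containing $F$. Then $F_1$ belongs to
$\cF(X,E)$ and is of type $(n-1,b)$. The group $D$ permutes the components of
$X^C$ and fixes a point of $F_1$, so it preserves $F_1$, and $F$ is a
component of $F_1^D$. Thus $F\in\cF(F_1,A_1)$, where $A_1$ is the image in
$\Aut(F_1)$ of the subgroup of $A$ preserving $F_1$. There are boundedly many
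$F_1$, and for each of them boundedly many $F$.
\end{proof}

\begin{cor}\label{c.stab}
There is an integer $m_0=m_0(n,b)\ge1$ such that, for $X$ and $A$ as in
Proposition \ref{p.comp} and every $g\in\Aut(X)$ normalizing $A$, the element
$g^{m_0}$ centralizes all the stabilizers $A_x$.
\end{cor}

\begin{proof}
Let $\nu$ be the bound of Proposition \ref{p.comp}. Then $h=g^{\nu!}$
preserves every member of $\cF(X,A)$. Let $D=A_x$, and let $F$ be the
component of $X^D$ containing $x$. The group $D$ is the pointwise stabilizer
of $F$ in $A$, so $h$ normalizes $D$. The set $\Sigma$ of characters of $D$
occurring in $T_yX$ is independent of $y\in F$, as $F$ is connected. The
isomorphism $T_xX\to T_{hx}X$ then shows that $h$ permutes $\Sigma$. This set
has at most $n$ elements, and it generates the character group of $D$ because
$D$ acts faithfully on $T_xX$. Hence $h^{n!}$ centralizes $D$.
\end{proof}

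\section{Structure of $\ell$-subgroups and of their normalizers}\label{s.norm}

\begin{theorem}\label{t.local}
For all $n,b,u$ there are positive integers $m$, $c$, $i$, independent of
$\ell$, with the following property. Let $X$ be of type $(n,b)$. Let
$G\subset\Aut(X)$ be a finite group acting $u$-unipotently on
$H^*(X,\Z/\ell^a)$ for all $a\ge1$, and let $P$ be an $\ell$-subgroup of $G$.
\begin{enumerate}
\item If $g\in G$ normalizes $P$ and has order prime to $\ell$, then $g^m$
    centralizes $P$.
\item The group $P$ has a characteristic subgroup of class $\le c$ whose
    index divides $i$.
\end{enumerate}
\end{theorem}

In (a), the order of $g$ may be divisible by $p$. Both parts will be deduced
from the next proposition. For free actions of elementary abelian groups, its
proof reduces to the eigenvalue argument of \cite{CPS}. In general we keep
the stabilizers and compare the quotient stack with its coarse space, as in
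\cite[Section 3]{Quillen} and \cite[Section 10]{IZ}.

\begin{prop}\label{p.key}
There are positive integers $m_1=m_1(n,b)$ and $s=s(n,b,u)$ with the
following property. Let $X$ be of type $(n,b)$, let $A\subset\Aut(X)$ be a
finite abelian group annihilated by $\ell^a$, and let $g\in\Aut(X)$ be an
element of finite order normalizing $A$. Assume that $\langle A,g\rangle$
acts $u$-unipotently on $H^*(X,\Z/\ell^a)$. Then $(g^{m_1}-1)^s=0$ in
$\End(A)$, where $g$ acts by conjugation.
\end{prop}

\begin{proof}
Put $\Lambda=\Z/\ell^a$. Let $D\subset A$ be the subgroup generated by all
the stabilizers $A_x$, and let $\bar A=A/D$. Replacing $g$ by $g^{m_0}$
(Corollary \ref{c.stab}), we may assume that $D$ is central in
$\Gamma=\langle A,g\rangle$.

\emph{Step 1. The spectral sequence.} As $D$ is central, $\Gamma$ acts on
$H^i(D,H^q(X,\Lambda))$ only through the coefficients, hence
$u$-unipotently. It follows that $\Gamma$ acts $(q+1)u$-unipotently on
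$H^q_D(X,\Lambda)$. Consider the $g$-equivariant Hochschild-Serre spectral
sequence
\begin{equation}\label{e.hs}
E_2^{iq}=H^i(\bar A,H^q_D(X,\Lambda))\Rightarrow H^{i+q}_A(X,\Lambda).
\end{equation}
Since $X$ is connected, $E_2^{j0}=H^j(\bar A,\Lambda)$. The edge map from
this group to $H^j_A(X,\Lambda)$ is the pullback by the morphism
$[X/A]\to B\bar A$.

The group $\bar A$ acts freely on $X/D$. Indeed, if $\alpha x=\delta x$ with
$\alpha\in A$ and $\delta\in D$, then $\delta^{-1}\alpha\in A_x\subset D$.
Thus $X/D\to X/A$ is an $\bar A$-torsor, and $[X/A]\to B\bar A$ factors
through the space $X/A$, which has cohomological dimension $\le2n$. So the
edge map vanishes for $j>2n$. For such $j$, the group $H^j(\bar A,\Lambda)$
therefore has a $g$-stable filtration whose graded pieces are subquotients of
the groups $E_2^{j-q-1,q}$, one for each $q$ with $1\le q\le j-1$.

\emph{Step 2. Integral cohomology of $\bar A$.} Put $L^j=H^j(\bar A,\Z)$ and
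$V=L^2=\Hom(\bar A,\Q/\Z)$. Write $\bar A$ as a product of cyclic groups. The
cochain complex of a cyclic group of order $N$ is quasi-isomorphic to
$\Z\oplus\bigoplus_{j\ge1}(\Z/N)[-2j]$, and its cohomology ring is the
symmetric algebra on $H^2$. By the K\"unneth formula we obtain the following.
\begin{enumerate}[(i)]
\item For $j>0$ the group $L^j$ is annihilated by $\ell^a$, so that
    $L^j\to H^j(\bar A,\Lambda)$ is injective.
\item The cup product $\Sym^j_\Z V\to L^{2j}$ is injective.
\item The number of generators of $L^j$ is bounded in terms of $j$ and the
    rank of $\bar A$.
\end{enumerate}
By (iii) and Proposition \ref{p.rank}, the group $\bigoplus_{j\le2n}L^j$ is
generated by $d$ elements, for some $d=d(n,b)$. By the Cayley-Hamilton
theorem, there is a monic $f\in\Z[t]$ of degree $d$ such that $f(g)$
annihilates $L^j$ for all $j\le2n$.

\emph{Step 3. Propagation to all degrees.} Put $e_j=1$ for $j\le2n$ and
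$e_j=2j^2ue_{j-1}$ for $j>2n$. We show by induction that $f(g)^{e_j}$
annihilates $L^j$. Let $j>2n$. For a trivial $\Gamma$-module $M$ we have
$g$-equivariant exact sequences
\[
0\to L^i\otimes M\to H^i(\bar A,M)\to\Tor(L^{i+1},M)\to0.
\]
So $f(g)^{2e_{j-1}}$ annihilates $H^i(\bar A,M)$ for $i\le j-2$. For $1\le
q\le j-1$, the module $H^q_D(X,\Lambda)$ has a filtration of length $ju$
whose graded pieces are trivial $\Gamma$-modules. Hence $f(g)^{2jue_{j-1}}$
annihilates $E_2^{j-q-1,q}$. By Step 1, $f(g)^{e_j}$ annihilates $H^j(\bar
A,\Lambda)$, and by (i) it annihilates $L^j$.

\emph{Step 4. Conclusion.} By (ii), $f(g)^{e_{2d+2}}$ annihilates
$\Sym^j_\Z V$ for $1\le j\le d+1$. Lemma \ref{l.sym} gives an integer
$s'=s'(n,b,u)$ such that $(g^{d!}-1)^{s'}$ annihilates $V$, hence also its
dual $\bar A$. Since $g$ centralizes $D$, the endomorphism
$(g^{d!}-1)^{s'+1}$ annihilates $A$. We take $m_1=m_0\,d!$ and $s=s'+1$.
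\end{proof}

\begin{proof}[Proof of Theorem \ref{t.local} (a)]
A unipotent automorphism of a finite abelian $\ell$-group has order a power
of $\ell$. So, when $g$ has order prime to $\ell$, the conclusion of
Proposition \ref{p.key} says that $g^{m_1}$ centralizes $A$.

By \eqref{e.bound} and Proposition \ref{p.rank}, there is $b'=b'(n,b)$ such
that $\sum_{j\le2n}\dim H^j_Z(X)\le b'$ for every elementary abelian
$\ell$-subgroup $Z$ of $\Aut(X)$. Put $m=m_1(n,b)\,m_1(n,b')$, and suppose
that $g^m$ does not centralize $P$. By the Hall-Higman reduction
\cite[Theorem 5.3.8]{Gor}, $P$ has a $g$-stable special subgroup $S$ such
that $g^m$ acts nontrivially on $S/\Phi(S)$. As $S$ is special, $Z=\Phi(S)$
is elementary abelian (possibly trivial) and central in $S$.

By Proposition \ref{p.key}, $h=g^{m_1(n,b)}$ centralizes $Z$. Thus $Z$ is
central in $\langle S,h\rangle$ and, as in Step 1 above, this group acts
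$(2n+1)u$-unipotently on $H^j_Z(X)$ for $j\le2n$. Let $U\subset X$ be the
dense open subspace on which $Z$ acts freely, and let $Y=U/Z$. By Proposition
\ref{p.duflot}, the equivariant map
\[
\bigoplus_{j\le2n}H^j_Z(X)\to H^*(Y,\F_\ell)
\]
is surjective. So $Y$ is of type $(n,b')$, and $\langle S,h\rangle$ acts
$(2n+1)u$-unipotently on $H^*(Y,\F_\ell)$. The elementary abelian group $S/Z$
acts faithfully on $Y$, because $U\to Y$ is a connected Galois covering with
group $Z$. Proposition \ref{p.key}, applied to $Y$, $S/Z$ and the
automorphism induced by $h$, shows that $g^m=h^{m_1(n,b')}$ centralizes
$S/Z$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.local} (b)]
Let $r=r(n,b)$ bound the rank of $P$, and let $m_1=m_1(n,b)$. We first
construct a characteristic subgroup $P_0$ all of whose elements are $m_1$-th
powers in $P$. If $\ell\nmid m_1$, take $P_0=P$. Otherwise $\ell\le m_1$, and
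we use two results of Lubotzky and Mann \cite[Theorems 2.13 and 2.7]{DDMS}.
The group $P$ has a characteristic powerful subgroup $P_1$ of
$(\ell,r)$-bounded index, and for every $j$ the $\ell^j$-th powers in $P_1$
form a subgroup of index $\le\ell^{jr}$. Take $P_0=\{x^{m_1}\mid x\in P_1\}$.
In both cases $[P:P_0]$ is $(n,b)$-bounded, hence divides an integer
$i=i(n,b)$.

Let $A$ be a maximal abelian normal subgroup of $P$. It is its own
centralizer in $P$. By Proposition \ref{p.key}, $(h-1)^s$ annihilates $A$ for
every $h\in P_0$. By Lemma \ref{l.kolchin}, $P_0$ acts $v$-unipotently on
$A$, for some $v=v(n,b,u)$. If $I$ is the augmentation ideal of $\Z[P_0]$,
then $\gamma_vP_0\subset1+I^v$. So $\gamma_vP_0$ centralizes $A$ and is
contained in $A$. Applying $I^vA=0$ once more, we get $\gamma_{2v}P_0=1$.
\end{proof}

\section{A criterion for finite groups}\label{s.group}

\begin{definition}
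For $r,m\ge1$, let $\cC(r,m)$ be the class of finite groups $G$ satisfying
the following two conditions for every prime $\ell\ne p$ and every
$\ell$-subgroup $Q$ of $G$.
\begin{enumerate}
\item[(R)] The group $Q$ is generated by $r$ elements.
\item[(N)] If $g\in G$ normalizes $Q$ and has order prime to $\ell$, then
    $g^m$ centralizes $Q$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t.group}
For $G$ in $\cC(r,m)$, the largest normal nilpotent subgroup of $G$ of order
prime to $p$ has index at most $J_0\,|G|_p^3$, where $J_0$ depends only on
$r$ and $m$.
\end{theorem}

For groups of order prime to $p$, this is contained in the reduction theorem
of \cite{CPS}. We need two lemmas. In this section ``bounded'' means
$(r,m)$-bounded.

\begin{lemma}\label{l.quot}
The class $\cC(r,m)$ is stable under subgroups and quotients.
\end{lemma}

\begin{proof}
The case of subgroups is clear. Let $\bar Q$ be an $\ell$-subgroup of a
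quotient $\bar G$ of $G$, and let $Q$ be a Sylow $\ell$-subgroup of its
inverse image. Then $Q$ maps onto $\bar Q$, which gives (R). By the Frattini
argument, an element $\bar g\in\bar G$ normalizing $\bar Q$ lifts to an
element $g$ normalizing $Q$. If $\bar g$ has order prime to $\ell$, we may
replace $g$ by its prime-to-$\ell$ part. This gives (N).
\end{proof}

\begin{lemma}\label{l.simple}
Let $S$ be a nonabelian finite simple group, and let $S\subset
H\subset\Aut(S)$ with $H$ in $\cC(r,m)$. Then $S$ has bounded order or is of
Lie type in characteristic $p$. Moreover $|H|\le C\,|S|_p^3$, where $C$
depends only on $r$ and $m$.
\end{lemma}

\begin{proof}
We use the classification of finite simple groups, and refer to
\cite[Chapters 2 and 3]{GLS} for the groups of Lie type. Both assertions are
trivial when $|S|$ is bounded, so we may discard the sporadic groups and the
Tits group.

The alternating group of degree $d$ contains elementary abelian $2$-groups
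and $3$-groups of rank $\lfloor d/4\rfloor$. One of these two primes differs
from $p$, so $d$ is bounded by (R).

Let $S$ be of Lie type in characteristic $\ell\ne p$. The number of
generators of a Sylow $\ell$-subgroup tends to infinity with the Lie rank and
with the degree of the field over $\F_\ell$, so both are bounded by (R). If
$\ell\ge5$, then $S$ contains $\SL_2(\F_\ell)$ or $\PSL_2(\F_\ell)$. In these
groups a diagonal element induces an automorphism of order $(\ell-1)/2$ on a
subgroup of order $\ell$, so $\ell\le2m+1$ by (N). Hence $|S|$ is bounded.

Let $S$ be of Lie type in characteristic $p$. It is the socle of
$\mathbf G^\sigma$, where $\mathbf G$ is a simple adjoint algebraic group, of
rank $\rho$ and with $\nu$ positive roots, and $\sigma$ is a Steinberg
endomorphism. Let $q$ be the absolute value of the eigenvalues of $\sigma$ on
the character lattice. The order formulas and the description of $\Aut(S)$
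give
\[
|S|_p=q^\nu,\qquad|\mathbf G^\sigma|\le q^{2\nu+\rho},\qquad
[\Aut(S):\mathbf G^\sigma]\le6\log_pq\le6q.
\]
If $\mathbf G$ is not of type $A_1$, then $\rho\le\nu-1$, and
$|H|\le6\,|S|_p^3$.

There remains $S=\PSL_2(\F_q)$, with $q=p^f$. Here $\Aut(S)$ is the
semidirect product of $\PGL_2(\F_q)$ and $\mathrm{Gal}(\F_q/\F_p)$. Thus
$|H|\le eq^3$, where $e$ is the order of the image of $H$ in the Galois
group, and we must bound $e$. We may assume $f>6$. By Zsigmondy's theorem
there is a prime $\ell$ such that $p$ has order $f$ modulo $\ell$. It is odd
and divides $q-1$. Let $Q\subset S$ be the diagonal subgroup of order $\ell$.
The Sylow $\ell$-subgroups of $S$ are cyclic, so all subgroups of order
$\ell$ are conjugate in $S$, and $H=S\,N_H(Q)$. The normalizer of $Q$ in
$\Aut(S)$ is generated by the monomial matrices and the field automorphisms.
Hence some $g\in H$ acts on $Q$ by $x\mapsto x^{\pm p^{f/e}}$. The
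prime-to-$\ell$ part of $g$ acts in the same way. By (N),
$p^{2mf/e}\equiv1\pmod\ell$, so that $e$ divides $2m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.group}]
In the first three steps we assume $O_p(G)=1$. The Fitting subgroup $F$ of
$G$ then has order prime to $p$, and we must bound $[G:F]$. Let $K$ be the
intersection of the centralizers of the chief factors of $G$ contained in
$F$.

\emph{Step 1. The ratio $|G/K|/|G/K|_p$ is bounded.} Let $V$ be one of these
chief factors. It is an irreducible $\F_\ell[G]$-module of dimension $\le r$,
for some $\ell\ne p$. By (N), applied to the Sylow $\ell$-subgroup of $F$,
the eigenvalues on $V$ of all elements of $G$ are $m$-th roots of unity. We
now use Burnside's trace argument. Over the field $\End_G(V)$, the module $V$
is absolutely irreducible, so the image $G_V$ of $G$ contains a basis
$(y_i)$ of the matrix algebra, with at most $r^2$ elements. An element $x\in
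G_V$ is determined by the traces $\tr(xy_i)$, each of which takes at most
$m^r$ values. Thus $|G_V|\le m^{r^3}$.

It follows that $G/K$, which embeds into $\prod_VG_V$, has exponent dividing
$e=(m^{r^3})!$. For $\ell\ne p$, let $Q$ be a Sylow $\ell$-subgroup of $G/K$,
and let $A$ be a maximal abelian normal subgroup of $Q$. Then $|A|\le e^r$ by
(R), and $|Q/A|\le|\Aut(A)|\le e^{r^2}$. Moreover $Q=1$ unless $\ell$ divides
$e$. This proves the claim.

\emph{Step 2. Reduction to the components.} Let $E$ be the product of the
components of $G$, and write $E/Z(E)=S_1\times\dots\times S_t$, with $S_i$
nonabelian simple. Recall \cite[Section 31]{Asch} that $[E,F]=1$ and
$C_G(EF)\subset F$. In particular $E\subset K$. We claim that $L=C_K(E)$ is
contained in $F$.

By the definition of $K$, we have $[F,L,\dots,L]=1$ for a sufficiently long
commutator. So $L$ induces an $\ell$-group of automorphisms on each Sylow
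$\ell$-subgroup of $F$, and $L/C_L(F)$ is nilpotent. Hence $\gamma_jL\subset
C_L(F)\subset C_G(EF)\subset F$ for some $j$. Using the same commutator
relation again, we see that $L$ is nilpotent. As $L$ is normal in $G$, the
claim follows.

\emph{Step 3. The order of $H=K/L$.} Since $E$ is perfect, an automorphism of
$E$ which is trivial on $E/Z(E)$ is trivial. Thus $H$ is a subgroup of
$\Aut(S_1\times\dots\times S_t)$ containing the inner automorphisms. The
order of a nonabelian simple group is divisible by at least two of the primes
$2$, $3$, $5$, hence by one of them which differs from $p$. So $t\le3r$ by
(R). The subgroup of $H$ preserving every $S_i$ has index $\le t!$. It embeds
into the product of its images in the groups $\Aut(S_i)$, to which Lemmas
\ref{l.quot} and \ref{l.simple} apply. Therefore
\[
|H|\le t!\,C^t\prod_i|S_i|_p^3\le t!\,C^t\,|H|_p^3.
\]
Together with Steps 1 and 2, this gives $[G:F]\le|G/K|\,|H|\le
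J_0\,|G|_p^3$.

\emph{Step 4. The general case.} Let $P=O_p(G)$. By the Schur-Zassenhaus
theorem, the inverse image in $G$ of the Fitting subgroup of $G/P$ is a
semidirect product $G_1=P\rtimes F_1$, with $F_1$ nilpotent of order prime to
$p$. By Lemma \ref{l.quot} and the case already treated, $[G:G_1]\le
J_0\,|G/P|_p^3$. The group $N=C_{F_1}(P)$ is the largest normal subgroup of
$G_1$ of order prime to $p$, so it is normal in $G$. By coprimality, $F_1/N$
acts faithfully and completely reducibly on $P/\Phi(P)$. By a theorem of Wolf
\cite{Wolf}, a nilpotent group acting faithfully and completely reducibly on
a finite vector space $W$ has order at most $|W|^\beta$, where
$\beta=\log32/\log9<2$. Thus $[G_1:N]\le|P|^3$, and $[G:N]\le
J_0\,|G|_p^3$.
\end{proof}

\section{Proof of the structure theorem}\label{s.proof}

Extending scalars, we may assume that the base field in Theorem \ref{t.main}
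is the algebraically closed field $k$. We first reduce to a smooth connected
scheme.

\begin{lemma}\label{l.red}
Let $X$ be a separated scheme of finite type over $k$. There are a subgroup
$\Gamma$ of finite index in $\Aut(X)$, a smooth connected separated
$k$-scheme $Y$ of finite type, and a homomorphism
$\rho\colon\Gamma\to\Aut(Y)$ such that every finite subgroup of the kernel of
$\rho$ is a $p$-group.
\end{lemma}

\begin{proof}
Let $\cJ$ be the nilradical of $\cO_X$. The group $\Aut(X)$ acts on
\[
X'=\bigl(\Spec_{X_\red}\Sym(\cJ/\cJ^2)\bigr)_\red.
\]
Let $g\in\Aut(X)$ have finite order prime to $p$ and act trivially on $X'$.
Then $g$ acts trivially on the zero section $X_\red$ and on the fibers of
$\cJ/\cJ^2$. Its action on the sheaf $\cO_X$ is semisimple. By Nakayama's
lemma, the eigensheaves of $\cJ/\cJ^2$ for eigenvalues $\ne1$ vanish. So $g$
acts trivially on all the $\cJ^i/\cJ^{i+1}$, and $g=1$.

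The smooth locus of $X'$ is dense and stable under $\Aut(X)$. Let
$Y_1,\dots,Y_d$ be its connected components, let $\Gamma$ be the subgroup
preserving each of them, and let $Y=Y_1\times\dots\times Y_d$. As $X'$ is
reduced and separated, an element of $\Gamma$ acting trivially on $Y$ acts
trivially on $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\Gamma$, $Y$, $\rho$ be as in Lemma \ref{l.red}, let $n=\dim Y$, and let
$b$, $u$, $\Gamma_0$ be given by Theorem \ref{t.mink} for $Y$. Then $Y$ is of
type $(n,b)$ for every $\ell\ne p$. Let $r$ be the bound of Proposition
\ref{p.rank}, and let $m$, $c$, $i$ be the integers of Theorem \ref{t.local}.
None of them depends on $\ell$.

Let $G\subset\Aut(X)$ be finite. By Theorem \ref{t.mink} (b), the index of
$G\cap\rho^{-1}(\Gamma_0)$ in $G$ is bounded in terms of $X$. So the
intersection $G_0$ of its conjugates is a normal subgroup of $G$ of index at
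most some $J_1=J_1(X)$. For every $\ell\ne p$, the map $\rho$ is injective on
the $\ell$-subgroups of $G_0$, and $\rho(G_0)$ satisfies the hypothesis of
Theorem \ref{t.local}. By Proposition \ref{p.rank} and Theorem \ref{t.local}
(a), the group $G_0$ belongs to $\cC(r,m)$.

A simple subquotient of $G$ is a subquotient of $G_0$ or of $G/G_0$. Thus (b)
follows from Lemmas \ref{l.quot} and \ref{l.simple}.

Let $F$ be the largest normal nilpotent subgroup of $G_0$ of order prime to
$p$. By Theorem \ref{t.group}, $[G_0:F]\le J_0\,|G_0|_p^3$. Write
$F=\prod_\ell F_\ell$ as the product of its Sylow subgroups. By Theorem
\ref{t.local} (b), each $F_\ell$ has a characteristic subgroup $N_\ell$ of
class $\le c$ whose index divides $i$. The group $N=\prod_\ell N_\ell$ is
characteristic in $G_0$, hence normal in $G$. It has order prime to $p$,
class $\le c$ and rank $\le r$. The indices $[F_\ell:N_\ell]$ are pairwise
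coprime, so $[F:N]$ divides $i$. Therefore
\[
[G:N]\le J_1J_0\,i\,|G|_p^3,
\]
which proves (a).
\end{proof}

\end{document}
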